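\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\par\noindent{\em Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\gen}[1]{\mathcal{C}(#1)}
\newcommand{\trf}[1]{\langle #1\rangle_{\rm tr}}

\title{The Larson--Radford Theorem\\ For Braided Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in characteristic zero, a finite dimensional Hopf algebra
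with an arbitrary rigid braiding is semisimple if and only if it is
cosemisimple, and that this is exactly when the braided trace formula
returns a nonzero integral. The theorem holds in every braided tensor
category of moderate growth, which need be neither finite nor semisimple.
We also treat spaces without a coproduct: a connected separable
commutative algebra in such a category has totally positive volume, and
hence a normalized invariant integral.
\end{abstract}

\section{Introduction}

The structure theory of finite dimensional Hopf algebras rests on two
numbers attached to their integrals. If $\Lambda$ is an integral in $H$
and $\lambda$ an integral on $H$, then $\epsilon(\Lambda)\neq0$ means that
$H$ is semisimple, while $\lambda(1)\neq0$ means that it is cosemisimple.
Larson and Radford proved that in characteristic zero the two conditions
are equivalent~\cite{LR1}. Their tool was a trace formula, which produces
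the functional $\epsilon(\Lambda)\lambda$ from the structure constants
of $H$.

Integrals exist on braided Hopf algebras as well~\cite{Lyu,Chr,BKLT}, and
the trace formula has a braided version, which goes back to Majid
(see~\cite{Chr}). Chryssomalakos~\cite{Chr} raised the question of when
exactly it fails, that is, returns zero. He showed that if its value
$\sigma$ on the unit vanishes, then the formula fails for at least one of
$H$ and $H^*$. To say that it then fails for both is to assert the
Larson--Radford theorem for $H$. This is known when $H$ is covariant under
a semisimple Hopf algebra $U$, since one can pass to the bosonization
$H\#U$~\cite{Rad}, and more generally it follows from~\cite{ENO} when $H$
lives in a fusion category. Neither argument reaches the braidings of
$q$-deformed geometry. There $U$ is infinite dimensional or not
semisimple, and so is $H\#U$, whatever the properties of $H$.

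We have two aims. The first is to prove the Larson--Radford theorem for
all rigid braidings (Theorem~\ref{thmH}). The only assumption is that the
length of $H^{\ot n}$ grows at most exponentially, which is automatic when
$H$ is a finite dimensional vector space. The second is to remove the
coproduct. We show, under the same assumption, that the braided dimension
of a connected separable commutative algebra is a totally positive
cyclotomic integer (Theorem~\ref{thmA}). That this number is nonzero is a
customary hypothesis in the study of such algebras and of extensions of
vertex operator algebras~\cite{KO,LW}; see~\cite{CMSY} for results that
avoid it. By Theorem~\ref{thmA} it is a consequence of separability.

Both proofs follow one plan. We discard the negligible morphisms, which
makes the ambient category semisimple without changing the number to be
computed. A growth estimate then shows that the algebra generates a fusion
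category, where the results of Etingof, Nikshych and Ostrik~\cite{ENO}
apply. We do not obtain in full generality the companion
theorem~\cite{LR2}, which would say that $\sigma=\dim H$;
Corollary~\ref{corH} gives it in semisimple categories.

Section~\ref{prelim} fixes the notation and lists the results we quote.
Section~\ref{tools} contains the growth estimate and the treatment of
negligible morphisms. Hopf algebras are dealt with in section~\ref{hopf}
and commutative algebras in section~\ref{etale}.

\section{Tensor Categories and Hopf Algebras}\label{prelim}

The ground field $k$ is algebraically closed, of any characteristic unless
stated otherwise. As in~\cite{EGNO}, a {\em tensor category} is a
$k$-linear abelian rigid monoidal category with objects of finite length,
finite dimensional morphism spaces and ${\rm End}(\one)=k$. It is
{\em finite} if it is equivalent, as a linear category, to the finite
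dimensional modules over a finite dimensional algebra, and {\em fusion}
if it is finite and semisimple. We write $\Psi$ for a braiding, $\Z(\D)$
for the Drinfeld center, $X^n$ for $X^{\ot n}$ and $\ell(X)$ for the length
of $X$. An object has {\em moderate growth} if
\begin{equation}\label{growth}
\ell(X^n)\le C^n \qquad (n\ge1)
\end{equation}
for some constant $C$. The subquotients of finite sums of powers $X^n$,
$n\ge0$, form a full subcategory $\gen X$. It is a tensor subcategory if
$X^*\cong X$. The trace of a morphism $h:X\to X^{**}$ is
$\Tr(h)=\ev_{X^*}(h\ot\id)\coev_X$.

Hopf algebras have product $m$, unit $\eta$, coproduct $\Delta$, counit
$\epsilon$ and an invertible antipode $S$. We use the following facts.

\begin{itemize}
\item[(F1)] If every object of a tensor category is a subquotient of a
finite sum of copies of one fixed object, the category is finite
\cite[\S2]{Del}.

\item[(F2)] If $h:X\to X^{**}$ maps a subobject $X'$ into $X'^{**}$, then
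$\Tr(h)$ is the sum of the traces on $X'$ and on $X/X'$
\cite[\S4.7]{EGNO}.

\item[(F3)] Let $\D$ be a fusion category in characteristic zero.
(a)~If the modules over an algebra in $\D$ form a semisimple category, so
do its bimodules; dually for coalgebras. (b)~$\Z(\D)$ is a fusion
category. (c)~Ring homomorphisms from the Grothendieck ring of $\D$ to $k$
take values in the cyclotomic integers \cite[\S2 and Cor.~8.53]{ENO}.

\item[(F4)] Let $H$ be a Hopf algebra in a braided tensor category $\B$.
The functor $X\mapsto H\ot X$ is an equivalence from $\B$ to the category
of Hopf modules. There are an invertible object $\mathrm{Int}$, a left
integral $\Lambda:\mathrm{Int}\to H$ and a right integral
$\lambda:H\to\mathrm{Int}$ with
\begin{equation}\label{ints}
m(\id\ot\Lambda)=\epsilon\ot\Lambda,\qquad
(\lambda\ot\id)\Delta=\lambda\ot\eta,\qquad
\lambda\Lambda=\id .
\end{equation}
Every left integral in $H$ factors through $\Lambda$, and every right
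integral on $H$ through $\lambda$. If $\mathrm{Int}\cong\one$, then
$H^*\cong H$ as objects \cite{Lyu}, \cite[\S\S3--4]{BKLT}.
\end{itemize}

We say that $H$ is an {\em FDBHA} (finite dimensional braided Hopf
algebra) when $\B$ comes with a fiber functor to vector spaces. This
covers finite dimensional Yetter--Drinfeld Hopf algebras over any Hopf
algebra with bijective antipode and, by~\cite{Tak}, all finite dimensional
Hopf algebras with a rigid braiding. In this case (\ref{growth}) holds
with $C=\dim H$.

\section{Averaging in Tensor Categories}\label{tools}

\subsection{Background}

A normalized integral projects every module onto its invariants. We
isolate the properties of this projection that are needed, so as to use
them twice. Let $\E$ be an abelian monoidal category with objects of
finite length and tensor product exact in each variable. Let $\pi$ be an
idempotent natural endomorphism of the identity functor, and let $W^0$ be
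the image of $\pi_W$. The functor $W\mapsto W^0$ is exact. We call $W$
{\em trivial} if $W^0=W$. Fix an object $R$ and assume:

\begin{itemize}
\item[(A1)] $\pi_{X\ot W}=\id_X\ot\pi_W$ whenever $X$ is trivial;
\item[(A2)] $R\cong\one\oplus R'$, and $R'\ot R\cong Y\ot R$ for some
trivial $Y$;
\item[(A3)] $(R\ot W)^0\neq0$ whenever $W\neq0$;
\item[(A4)] $R$ has a dual $R^*$, with $\ev:R^*\ot R\to\one$, and $R^*$ is
a quotient of $R^2$;
\item[(A5)] $R$ has moderate growth.
\end{itemize}

\subsection{A nilpotence property}

\begin{prop}\label{nil}
Under (A1)--(A5), the subobject
\begin{equation}\label{In}
I_n=\sum_{i+j+l=n,\ j\ge1}R^i\ot(R^j)^0\ot R^l
\end{equation}
is all of $R^n$ for every sufficiently large $n$.
\end{prop}

For a finite group of order invertible in $k$, this is the theorem of
Bergman and Isaacs that a ring without invariants is nilpotent~\cite{BI};
the Hopf algebra version of that property was studied in~\cite{BL}. The
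idea of following a monotone quantity under tensoring with a regular
object comes from~\cite{Skr,KMMZ}; see also~\cite{CSZ}. Here the quantity
is a rate of growth.

\medskip
\begin{proof}
Put $N_n=R^n/I_n$. As $N_{n+1}$ is a quotient of $N_n\ot R$, we may assume
that all $N_n$ are nonzero and look for a contradiction.

In this proof a {\em module} is a sequence $M=(M_n)_{n\ge0}$ of objects of
$\E$ with morphisms $M_n\ot R\to M_{n+1}$ whose iterates
$M_n\ot R^j\to M_{n+j}$ vanish on $M_n\ot(R^j)^0$ for all $j\ge1$. Modules
form an abelian category, on which $\E$ acts by exact functors through
$(X\ot M)_n=X\ot M_n$. A module is {\em bounded} if $M_n=0$ for large $n$.
Thus $N$ is an unbounded module, generated by $N_0$.

\medskip\noindent{\em Step 1: a first measure.}
A submodule $K\subset N$ has unbounded quotient exactly when $K_n\neq N_n$
for all $n$. Each $N_n$ has finite length, so this property passes to
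unions of chains. Choose a maximal such $K$ and put $L=N/K$. All $L_n$ are
nonzero, and every nonzero submodule of $L$ contains $L_n$ for large $n$.
Hence $L$ is simple in the Serre quotient by the bounded modules.

Call {\em measure} a function $\mu$ from modules to
$\{0,1,2,\ldots,\infty\}$ which is additive on short exact sequences,
vanishes on bounded modules and has $\mu(L)\ge1$. Its {\em rate} is
\[
\rho(\mu)=\limsup_{r\to\infty}\ \mu(R^r\ot L)^{1/r}.
\]
By (A2) the sequence $\mu(R^r\ot L)$ is nondecreasing. So
$\rho(\mu)\ge1$, and all its terms are finite if the rate is.

The multiplicity of $L$ in the Serre quotient is a measure $\mu_0$.
Suppose that $\mu_0(R^r\ot L)\ge a$. Then, for some $n\ge1$, the object
$R^r\ot L_n$ has a filtration with $a$ factors isomorphic to $L_n$.
Iterating, and using that $L_n$ is a quotient of $R^n$, we get
\[
a^i\le\ell(R^{ir}\ot L_n)\le C^{ir+n}\qquad(i\ge1).
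\]
Thus $a\le C^r$, and $\rho(\mu_0)\le C$. We will construct from any
measure $\mu$ of finite rate a measure $\mu'$ with
\begin{equation}\label{drop}
\rho(\mu')\le\rho(\mu)-1 .
\end{equation}
Since all rates are at least $1$, this is the desired contradiction.

\medskip\noindent{\em Step 2: the part generated by invariants.}
Let $J(M)\subset M$ be the submodule whose $n$-th term is the sum of the
images of $M^0_{n-j}\ot R^j$, $1\le j\le n$. The functor $J$ preserves
inclusions, surjections and direct sums. In particular $J(M/J(M))=0$. By
(A1) we have $(M^0_{n-j}\ot R^j)^0=M^0_{n-j}\ot(R^j)^0$, which maps to
zero. So $J(M)^0=0$, and
\begin{equation}\label{Jprop}
J(J(M))=0,\qquad J(M/J(M))=0,\qquad J(Y\ot M)=Y\ot J(M),
\end{equation}
the last equality again by (A1).

For any $W$ in $\E$, the morphism $\ev\ot\id:R^*\ot(R\ot W)^0\to W$ is
onto. Indeed, let $W'$ be its cokernel. By adjunction the morphism
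$(R\ot W)^0\to R\ot W'$ is zero. Its image is $(R\ot W')^0$, so $W'=0$ by
(A3). Taking $W=M_n$, we conclude that
\begin{equation}\label{onto}
\mathrm{im}\bigl(R^*\ot J(R\ot M)\to M\bigr)_{n+1}\ \supset\
\mathrm{im}\bigl(M_n\ot R\to M_{n+1}\bigr).
\end{equation}

\medskip\noindent{\em Step 3: the basic inequality.}
Let $\mu$ be a measure of finite rate. For $X,X'$ in $\E$ the function
$f(M)=\mu(X\ot J(X'\ot M))$ is {\em superadditive}:
$f(M)\ge f(M')+f(M/M')$ for all $M'\subset M$. This is because
$J(X'\ot M')$ lies in the kernel of the surjection from $J(X'\ot M)$ to
$J(X'\ot M/M')$. Set
\[
f_X(M)=\mu\bigl(X\ot J(R\ot M)\bigr),\qquad
\nu_X(M)=\min\sum_i f_X(F_i/F_{i-1}),
\]
the minimum being over all finite filtrations
$0=F_0\subset\cdots\subset F_s=M$ by submodules.

The function $\nu_X$ is additive. One inequality follows by joining
filtrations of $M'$ and $M/M'$. For the other, a filtration of $M$ induces
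filtrations of $M'$ and $M/M'$. The three families of factors form short
exact sequences, and $f_X$ is superadditive. It is clear that $\nu_X$ is
the largest additive function bounded above by $f_X$.

We claim that
\begin{equation}\label{basic}
\nu_X(R\ot M)\le\nu_{X\ot Y}(M).
\end{equation}
Put $P=R\ot M$, $P'=J(P)$ and $P''=P/P'$. By (\ref{Jprop}), $J$ kills $P'$
and $P''$. The summand $\one$ of $R$ therefore contributes nothing to
$f_X(P')$ or $f_X(P'')$, and
\begin{align*}
\nu_X(P)&\le\mu\bigl(X\ot J(R'\ot P')\bigr)
            +\mu\bigl(X\ot J(R'\ot P'')\bigr)\\
&\le\mu\bigl(X\ot J(R'\ot R\ot M)\bigr)\\
&=\mu\bigl(X\ot Y\ot J(R\ot M)\bigr)=f_{X\ot Y}(M).
\end{align*}
The second line uses superadditivity, and the third uses (A2) and
(\ref{Jprop}). As $\nu_X(R\ot M)$ is additive in $M$, (\ref{basic})
follows.

\medskip\noindent{\em Step 4: the new measure.}
Let $\mu'=\nu_{R^*}$. It is additive and vanishes on bounded modules. In
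any filtration of $L$, the first nonzero term $L'$ contains $L_n$ for
large $n$. By (\ref{onto}) so does the image of $R^*\ot J(R\ot L')$ in
$L$. Hence $f_{R^*}(L')\ge\mu(L)\ge1$, and $\mu'$ is a measure.

Applying (\ref{basic}) $r$ times, and then (A4), gives
\[
\mu'(R^r\ot L)\le\nu_{R^*\ot Y^r}(L)\le y_r,\qquad
y_r=\mu(R^2\ot Y^r\ot R\ot L).
\]
By (A2), $R^{r+1}\cong(\one\oplus Y)^r\ot R$, so that
\[
\sum_{j=0}^r\binom rj\,y_j=\mu(R^{r+3}\ot L).
\]
Multiply by $x^r$, where $0<x<1/\rho(\mu)$, and sum over $r$. All terms
are nonnegative, and we find
\[
\sum_{j\ge0}y_j\,\frac{x^j}{(1-x)^{j+1}}<\infty .
\]
Thus $\rho(\mu')\le\limsup y_j^{1/j}\le x^{-1}-1$. Letting $x$ tend to
$1/\rho(\mu)$ proves (\ref{drop}).
\end{proof}

\subsection{Negligible morphisms}

The next lemma is a variant of semisimplification (compare~\cite{EO} and,
for braided categories, \cite{EP}). We give the proof because we will have
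neither a spherical structure nor, in section~\ref{etale}, a braiding.

\begin{lemma}\label{ss}
Let $\D$ be a tensor category with a natural isomorphism
$j_X:X\to X^{**}$, not necessarily monoidal. Let $T\cong T^*$ be an object
with natural isomorphisms $T\ot X\cong X\ot T$. Let $\K$ be the full
subcategory of direct summands of finite sums of powers of $T$. Then $\K$
has a tensor ideal whose quotient $\bar\K$ is a semisimple tensor
category. The image $\bar X$ of any $X$ satisfies
$\ell(\bar X)\le\ell(X)$.
\end{lemma}

\begin{proof}
Call $f:X\to X'$ {\em negligible} if $\beta(f\ot\id_W)\alpha=0$ for all
$W$ in $\D$ and all $\alpha:\one\to X\ot W$, $\beta:X'\ot W\to\one$. Such
morphisms form an ideal which is stable under tensoring on the right. It
is stable under $T\ot-$ because $T$ can be moved to the right. It is
therefore a tensor ideal of $\K$, and it does not contain $\id_\one$.

Any $\alpha$ has the form $(\id\ot a)\coev_X$ with $a:X^*\to W$, and
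$\beta(\id\ot a)$ has the form $\ev_{X^*}(j_Xg\ot\id)$ with $g:X'\to X$.
Then $\beta(f\ot\id)\alpha=\Tr(j_Xgf)$. Suppose that $X$ and $X'$ are
indecomposable and $f$ is not invertible. Then $gf$ is nilpotent.
Filtering $X$ by the images of the powers of $gf$, we get $\Tr(j_Xgf)=0$
from (F2) and the naturality of $j$. So $f$ is negligible.

In the quotient, therefore, an indecomposable object either vanishes or
has endomorphism ring $k$, and there are no nonzero morphisms between
nonisomorphic indecomposables. Thus $\bar\K$ is semisimple, and
$\ell(\bar X)$ is at most the number of indecomposable summands of $X$.
Finally $\K$ is closed under duals, so $\bar\K$ is rigid.
\end{proof}

Being a quotient, $\bar\K$ inherits any braiding, half-braiding or pivotal
structure of $\K$. Endomorphisms of $\one$ keep their numerical values.

\section{Integration on Braided Hopf Algebras}\label{hopf}

\subsection{Preliminaries}

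Let $H$ be a Hopf algebra in a braided tensor category $\B$. The modified
trace formula of~\cite{Chr} and the projectors of~\cite[\S3]{BKLT}
express the morphism $\Lambda\lambda:H\to H$ through the structure maps,
up to normalization and the choice of left or right integrals. The
{\em braided trace formula} is the result of applying the counit to it:
\begin{equation}\label{trace}
\trf{\,\cdot\,}=\epsilon\Lambda\lambda:H\to\one,\qquad
\sigma=\trf 1=\epsilon\Lambda\lambda\eta\in k .
\end{equation}
For an ordinary Hopf algebra $\sigma$ is the trace of $S^2$~\cite{LR1}.
We call $H$ {\em separable} if $\epsilon\Lambda\neq0$ and
{\em coseparable} if $\lambda\eta\neq0$. The choice of sides does not
affect these conditions, since $S$ exchanges left and right integrals and
fixes $\epsilon$ and $\eta$.

Suppose that $H$ is separable. Then $\epsilon\Lambda$ is an isomorphism of
simple objects, and we use it to identify $\mathrm{Int}$ with $\one$. Now
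$S\Lambda$ is a right integral, and computing $m(S\Lambda\ot\Lambda)$ in
two ways gives $S\Lambda=\Lambda$. So $\Lambda$ is a two sided integral
and a central idempotent. As in Maschke's theorem,
$(\id\ot S)\Delta\Lambda$ is a separability idempotent of the algebra $H$,
and every $H$-module is a direct summand of a free one.

In particular a separable FDBHA is a semisimple algebra. Conversely, the
left integrals in a semisimple FDBHA are the multiples of the primitive
central idempotent belonging to $\epsilon$, so $\epsilon\Lambda\neq0$. For
FDBHAs, then, separable means semisimple and, dually, coseparable means
cosemisimple.

\begin{lemma}\label{finH}
If $H$ is separable and has moderate growth, then $\gen H$ is a finite
tensor category.
\end{lemma}

\begin{proof}
Let $\E$ be the tensor category of left $H$-modules in $\B$, let $R$ be
the regular module, and let $\pi$ be the action of $\Lambda$. The trivial
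objects are those on which $H$ acts through $\epsilon$, and (A1) follows
from the naturality of $\Psi$ with respect to $\Lambda:\one\to H$.

Write $|W|$ for the object underlying a module $W$, with trivial action.
The morphisms $\eta\ot\id$ and $\id\ot\eta$ extend to morphisms from the
free module $R\ot|W|$ to $R\ot W$ and $W\ot R$. These are the usual Galois
maps, with inverses built from $S$ and $S^{-1}$ respectively. Hence
\begin{equation}\label{galois}
R\ot W\cong R\ot|W|\cong W\ot R .
\end{equation}
Since $R^0\cong\one$, we obtain (A2) with $Y=|R'|$. We also obtain
$(R\ot W)^0\cong|W|$, which gives (A3). The module $R^*$ is a quotient of
the free module $R\ot|R^*|$, and this is isomorphic to $R^2$ by (F4) and
(\ref{galois}); so (A4) holds. Lengths in $\E$ are bounded by lengths in
$\B$, which gives (A5).

As an object of $\B$, each term of (\ref{In}) is isomorphic to $H^{n-1}$.
By Proposition~\ref{nil} there is an $n_0$ such that, for all $n>n_0$,
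$H^n$ is a quotient of a finite sum of copies of $H^{n-1}$. The powers
below $n_0$ embed in $H^{n_0}$ by means of the unit. So every object of
$\gen H$ is a subquotient of a sum of copies of $H^{n_0}$, and (F1)
applies.
\end{proof}

\subsection{When the trace formula fails}

\begin{theorem}\label{thmH}
Let $H$ be a Hopf algebra of moderate growth in a braided tensor category
of characteristic zero. The following are equivalent:
\begin{itemize}
\item[(a)] $H$ is separable;
\item[(b)] $H$ is coseparable;
\item[(c)] the trace formula $\trf{\,\cdot\,}$ is not identically zero;
\item[(d)] $\sigma\neq0$.
\end{itemize}
In particular, an FDBHA in characteristic zero is semisimple if and only
if it is cosemisimple.
\end{theorem}

\begin{proof}
Since $\lambda$ is an epimorphism, (a) is equivalent to (c). Since
$\mathrm{Int}$ is simple, (d) is equivalent to (a) and (b) together.
Reversing the arrows of the category exchanges (a) and (b) and preserves
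lengths. So it is enough to deduce (b) from (a).

Assume (a). Then $\mathrm{Int}=\one$, $\epsilon\Lambda=\lambda\Lambda=1$
and $H^*\cong H$. Apply Lemma~\ref{ss} with $T=H$ and with $j$ the
Drinfeld isomorphism. We obtain a Hopf algebra $\bar H$ of moderate growth
which generates a semisimple braided tensor category $\bar\K$. It is
separable, because $\bar\Lambda$ is an integral with counit $1$. By
Lemma~\ref{finH}, $\bar\K$ is a fusion category.

Let $\bar\E$ be the tensor category of $\bar H$-modules in $\bar\K$. Every
module is a summand of a free module and free modules are projective, so
$\bar\E$ is a fusion category too. The regular module $\bar H$ is a
coalgebra in $\bar\E$. Its comodules are the Hopf modules, which form a
semisimple category by (F4). By (F3a) the bicomodules also form a
semisimple category. The coproduct $\bar H\to\bar H\ot\bar H$ is a
monomorphism of bicomodules, and so has a bicomodule retraction $\varpi$.

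Omitting bars on the structure maps, put $g=\varpi(\id\ot\eta)$ and
$\lambda'=\epsilon g$. Left colinearity of $\varpi$ gives
$\Delta g=(\id\ot g)\Delta$, and right colinearity gives
$\Delta g=g\ot\eta$. The second identity implies $g=\eta\lambda'$.
Applying $\id\ot\epsilon$ to the first, we find
\[
(\id\ot\lambda')\Delta=\eta\lambda',\qquad
\lambda'\eta=\epsilon\varpi\Delta\eta=1 .
\]
We now evaluate $(\bar\lambda\ot\lambda')\Delta$ in two ways, first by
(\ref{ints}) and then by the last formula. The result is
\[
\bar\lambda=(\lambda\eta)\,\lambda' .
\]
The left side is nonzero because $\bar\lambda\bar\Lambda=1$. Hence
$\lambda\eta\neq0$.
\end{proof}

The restriction on the characteristic is necessary. In characteristic
$p$, the functions on a group of order $p$ satisfy (a) and (c), while
$\sigma=p=0$.

\subsection{Remarks on $q$-deformed spaces}

\begin{cor}\label{corH}
Let $H$ be an FDBHA in characteristic zero which satisfies one of the
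conditions of Theorem~\ref{thmH}. Then the eigenvalues of $\Psi_{H,H}$ are
roots of unity. If moreover the tensor powers of $H$ are semisimple
objects, then $\sigma=\dim H$.
\end{cor}

\begin{proof}
By Lemma~\ref{finH}, $\gen H$ is a finite braided tensor category. The
first statement follows from Etingof's form of Vafa's theorem, by which
the double braiding in such a category is quasi-unipotent~\cite{Eti}.

By reconstruction, $\gen H$ is the category of modules over a finite
dimensional quasitriangular Hopf algebra $U$. Under the second hypothesis
$U$ is semisimple. The normalized integrals of $H\#U$ are the products of
those of $H$ and $U$~\cite{Rad}, so
$\sigma(H\#U)=\sigma(H)\sigma(U)\neq0$. For the ordinary Hopf algebras $U$
and $H\#U$, a nonzero $\sigma$ equals the dimension~\cite{LR1,LR2}.
\end{proof}

Take for example comodules over $GL_q(N)$, possibly extended by a
dilaton, with $q$ not a root of unity. A nontrivial comodule has a nonzero
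weight, and so its tensor powers contain infinitely many simple objects.
By Theorem~\ref{thmH} and Lemma~\ref{finH}, on any FDBHA with a nontrivial
coaction of this quantum group the trace formula vanishes, and so does the
integral of the unit. Both facts were observed for the quantum superplane
in~\cite{Chr}. They are consequences of covariance alone.

We do not know whether the second hypothesis of Corollary~\ref{corH} is
automatically satisfied.

\section{Integration on Commutative Algebras}\label{etale}

We now drop the coproduct. An {\em invariant integral} on an algebra $A$
in a braided tensor category $\B$ is a morphism $A\to\one$; for comodule
algebras this is invariance under the coacting quantum group, as in the
last section of~\cite{Chr}. The algebra is {\em connected} if
$\Hom(\one,A)$ is one dimensional. It is {\em \'etale} if $m\Psi=m$ and
there is a morphism $e=e^1\ot e^2:\one\to A\ot A$ with
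\begin{equation}\label{sep}
\delta(a)\equiv ae^1\ot e^2=e^1\ot e^2a,\qquad e^1e^2=1 .
\end{equation}
Formulas with elements abbreviate equalities of morphisms and contain no
crossings unless we say so. The {\em volume} of $A$ is its braided
dimension,
\[
v(A)=\ev_A\,\Psi_{A,A^*}\,\coev_A\in k .
\]

\subsection{Preliminaries}

Let $A$ be \'etale. We first recall some standard identities. Give
$A\ot A$ the product $(m\ot m)(\id\ot\Psi\ot\id)$. By commutativity, a
strand that has crossed one leg of $e$ may be carried across the other as
well, and both crossings then disappear by naturality. So multiplication
of $e$ by $a\ot1$ or by $1\ot a$, on either side, gives $\delta(a)$. In
other words
\begin{equation}\label{central}
z\,e=e\,z=\delta(m(z))\qquad(z\in A\ot A).
\end{equation}
The same holds with $\Psi^{-1}$ in place of $\Psi$.

Next, let $I\subset A$ be the smallest subobject such that $e$ factors
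through $I\ot A$. It is a left ideal by (\ref{sep}), hence a right ideal
by commutativity, and so it contains $e^1e^2=1$. Thus the morphism from a
dual of $A$ to $A$ defined by $e$ is onto. Comparing lengths, it is
invertible. Let $b:A\ot A\to\one$ be the pairing inverse to $e$ and put
$\tau=b(\eta\ot\id)$. From (\ref{sep}) we get $b=\tau m$, so that
\begin{equation}\label{frob}
\tau(ae^1)e^2=a=e^1\tau(e^2a),\qquad v(A)=b\Psi e=be=\tau(1).
\end{equation}
In particular $A^*\cong A$.

\begin{lemma}\label{finA}
If $A$ is \'etale and has moderate growth, then $\gen A$ is a finite
tensor category.
\end{lemma}

\begin{proof}
Let $\E$ be the category of $A$-bimodules in $\B$. Its tensor product
$\ot_A$ is exact, being a natural direct summand of $\ot$. On a bimodule
$W$, write $a\triangleright w$ for $\Psi_{A,W}$ followed by the right
action. By commutativity, $(x\ot y)\cdot w=x(y\triangleright w)$ is an
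action of the algebra $A\ot A$ which commutes with the right action of
$A$. Let $\pi_W$ be the action of $e$. By (\ref{central}) it is a natural
idempotent endomorphism of bimodules, and $W$ is trivial exactly when
$a\triangleright w=aw$. If $X$ is trivial, $A\ot A$ acts on $X\ot_AW$ by
crossing $X$ and then acting on $W$. Naturality of $\Psi$ with respect to
$e$ gives (A1).

Let $R=A\ot A$, with the outer actions. The maps $\delta$ and $m$ split it
as $A\oplus R'$. The bimodule $R'\ot_AR=R'\ot A$ depends only on the left
action on $R'$. Let $Y$ be $R'$ with the same left action, and with right
action given by $\Psi^{-1}$ followed by the left action. Then $Y$ is
trivial and (A2) holds.

We have $R\ot_AW=A\ot W$. By (\ref{central}) the maps
$w\mapsto e^1\ot(e^2\triangleright w)$ and
$x\ot w\mapsto x\triangleright w$ are inverse isomorphisms in $\B$,
\begin{equation}\label{invA}
W\cong(R\ot_AW)^0 .
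\end{equation}
This proves (A3). By (\ref{frob}), $R$ is self-dual in $\E$, with
evaluation $x\ot y\ot z\mapsto x\tau(y)z$ and coevaluation
$a\mapsto ae^1\ot1\ot e^2$. As $R$ is a summand of $R\ot_AR$, (A4)
follows. The $n$-th power of $R$ in $\E$ is $A^{n+1}$, whence (A5).

By (\ref{invA}), each term of (\ref{In}) is isomorphic to $A^n$ in $\B$.
So, for large $n$, $A^{n+1}$ is a quotient of a finite sum of copies of
$A^n$. We finish as in Lemma~\ref{finH}.
\end{proof}

\subsection{Positivity of the volume}

\begin{theorem}\label{thmA}
Let $A$ be a connected \'etale algebra of moderate growth in a braided
tensor category $\B$ of characteristic zero. Then $v(A)$ is a cyclotomic
integer, all of whose conjugates are real and strictly positive.
Consequently $\tau/v(A)$ is the unique invariant integral on $A$ that
takes the value $1$ on the unit.
\end{theorem}

\begin{proof}
Applying Lemma~\ref{ss} in $\B$ would be of no use: if $v(A)$ were zero,
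$A$ could vanish in the quotient. We first extend scalars to $A$, which
gives the algebra a direct summand $\one$.

\medskip\noindent{\em Step 1: extension of scalars.}
Let $\D$ be the category of left $A$-modules in $\B$, identified with the
trivial bimodules. The functor $X\mapsto A\ot X$ from $\B$ to $\D$ is
monoidal, and every module is a summand of a free one. So $\D$ is rigid,
and it is a tensor category because $A$ is connected. The braiding lifts
this functor to a braided functor from $\B$, or from its mirror image
according to convention, to $\Z(\D)$ (see~\cite[\S3]{DMNO}). Let $T$ be
the image of $A$. It is an \'etale algebra in $\Z(\D)$, of moderate growth
in $\D$. We mark its structure maps with a subscript $T$.

By (\ref{frob}) we may take $T^*=T^{**}=T$, with evaluation $b_T$ and
coevaluation $e_T$ both times. Let $j_T:T\to T^{**}$ be the identity. It
is a morphism in $\Z(\D)$, and
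\begin{equation}\label{trT}
\Tr(j_Tf)=b_T(f\ot\id)e_T\qquad(f:T\to T).
\end{equation}
With these choices (\ref{sep}) and (\ref{frob}) show that duality
exchanges $m_T$ with $\delta_T$, and $\eta_T$ with $\tau_T$.

There are two further morphisms in $\D$, namely $p:\one\to T$ and
$\chi:T\to\one$, given by $\delta$ and $m$ respectively. They satisfy
$\chi p=1$. Since $\tau_T=\id\ot\tau$, formulas (\ref{central}) and
(\ref{frob}) give $\tau_T(pz)=\tau_T(zp)=\chi(z)$. So duality also
exchanges $p$ with $\chi$. All six morphisms are therefore equal to their
double duals.

\medskip\noindent{\em Step 2: reduction to a fusion category.}
Let $\tilde\D$ be the pivotal cover of $\D$~\cite{Shi}. Its objects are
pairs $(W,j_W)$ with $j_W:W\to W^{**}$ an isomorphism, and its morphisms
are those $f:W\to W'$ for which $f^{**}j_W=j_{W'}f$. It is a tensor
category with pivotal structure $j$, and the forgetful functor to $\D$ is
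exact and faithful. By Step~1, $(T,j_T)$ is a self-dual separable algebra
of moderate growth in $\tilde\D$, with a direct summand $\one$.

The half-braidings of $T$ and of its double dual in $\Z(\D)$ are related
by $(\gamma^T_W)^{**}=\gamma^{T^{**}}_{W^{**}}$. Since $j_T$ is a morphism
in $\Z(\D)$ and $\gamma$ is natural with respect to $j_W$, it follows that
$\gamma^T_W$ is a morphism in $\tilde\D$ for every $(W,j_W)$. So $T$ is an
\'etale algebra in $\Z(\tilde\D)$.

Now apply Lemma~\ref{ss} to $T$ in $\tilde\D$. We get a semisimple pivotal
tensor category $\bar\K$, generated by an \'etale algebra $\bar T$ in
$\Z(\bar\K)$. This algebra has moderate growth, and it is nonzero because
of its summand $\one$. By Lemma~\ref{finA}, applied in $\Z(\bar\K)$, its
powers have only finitely many simple constituents there, and hence also
in $\bar\K$. So $\bar\K$ is a fusion category. By (F3b), $\Z=\Z(\bar\K)$
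is a braided pivotal fusion category. By (\ref{trT}) and (\ref{frob}), the
pivotal dimension of $\bar T$ is $v(A)$.

\medskip\noindent{\em Step 3: positivity.}
The $\bar T$-modules in $\Z$ form a semisimple category, so the
commutative algebra $\Hom_\Z(\one,\bar T)$ is semisimple. Its primitive
idempotents $u_i$ decompose $\bar T$ into a nonempty product of connected
\'etale algebras $T_i$, and (\ref{trT}) gives
\[
v(A)=\sum_i\dim T_i,\qquad\dim T_i=\bar\tau_T(u_i).
\]
The restriction of $\bar\tau_T$ to $T_i$ is nonzero by (\ref{frob}). The
semisimple object $T_i$ contains $\one$ exactly once, as the image of
$u_i$. Hence $\dim T_i\neq0$.

The dimension is a character of the Grothendieck ring of $\Z$. So
$\dim T_i$ is a cyclotomic integer by (F3c), and it is an eigenvalue of
the matrix of multiplication by $T_i$. The entries of this matrix, indexed
by simple objects $X,X'$, are
\[
\dim_k\Hom_\Z(X,T_i\ot X')=\dim_k\Hom_{T_i}(T_i\ot X,T_i\ot X').
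\]
As $T_i$-modules are semisimple, this is the Gram matrix of a family of
integer vectors. Its eigenvalues are real and nonnegative, and they
include all conjugates of $\dim T_i$. Thus each $\dim T_i$ is totally
positive, and so is their sum.

The last assertion follows from $\tau(1)=v(A)$ and
$\Hom(A,\one)\cong\Hom(\one,A)$.
\end{proof}

\begin{cor}
In the situation of Theorem~\ref{thmA}, $\B$ is semisimple if and only if
the category of $A$-modules in $\B$ is semisimple.
\end{cor}

\begin{proof}
If $\B$ is semisimple, so are the modules, by separability. Conversely,
$\one$ is a direct summand of $A$ by the theorem. So $\Hom(\one,-)$ is a
direct summand of $\Hom_A(A,A\ot-)$. If the modules are semisimple, this
functor is exact. Then $\one$ is projective, and $\B$ is semisimple.
\end{proof}

Neither the growth condition nor the characteristic can be dropped from
Theorem~\ref{thmA}. Deligne's category ${\rm Rep}(S_t)$~\cite{DelS}
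contains a connected \'etale algebra of volume $t$ for every complex
$t\notin\{0,1,2,\ldots\}$. In characteristic $p$, the functions on a group
of order $p$, acted on by translations, form a connected \'etale algebra
of volume zero.

\end{document}
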